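\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\mb}{\mathcal B}
\newcommand{\md}{\mathcal D}
\newcommand{\me}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The spreading law for a drop of insoluble surfactant]{The spreading law for a drop of insoluble surfactant on a thin film with gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
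We prove that a drop of non-diffusing insoluble surfactant on a thin film with gravity spreads at finite speed, converges to a Barenblatt profile, and asymptotically covers a ball of radius $c\,t^{1/(d+2)}$ with an explicit constant $c$. For $d=2$ this is the $t^{1/4}$ law. The result holds in every dimension $d$ for all bounded weak solutions that obey the local energy inequality. For concave equations of state we construct such solutions from arbitrarily large data.
\end{abstract}

\maketitle

\section{Introduction}

A drop of surfactant deposited on a thin layer of viscous liquid lowers the surface tension where it lies, and the surrounding clean surface pulls it outwards. How fast it spreads is the basic question about this flow, for instance when the layer is the liquid lining of the lung. In the lubrication model of Gaver, Grotberg, and Jensen \cite{GG90,JG92}, the film height $h$ and the surfactant concentration $\Gamma$ satisfy
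\begin{align}
\partial_t h&=\dv\Big(\frac{Gh^3}{3}\nabla h-\frac{h^2}{2}\nabla\sigma(\Gamma)\Big)\quad\text{in }Q_\infty,\label{a1}\\
\partial_t\Gamma&=\dv\Big(\frac{Gh^2}{2}\Gamma\nabla h-h\Gamma\nabla\sigma(\Gamma)\Big)\quad\text{in }Q_\infty.\label{a2}
\end{align}
Here $Q_T:=(0,T)\times\RR^d$, and $G>0$ measures gravity. Capillarity is neglected. So is the surface diffusion $D\Delta\Gamma$, which means that we work at infinite P\'eclet number, the regime in which the drop can have a sharp edge. The surface tension satisfies
\begin{equation}\label{a3}
\sigma\in C^2([0,\Gamma_\infty)),\qquad \sigma'<0,\qquad \beta:=-\sigma'(0),
\end{equation}
for some $\Gamma_\infty\in(0,\infty]$. The initial data $h_0,\Gamma_0\in L_\infty(\RR^d)$ are nonnegative, with $\|\Gamma_0\|_\infty<\Gamma_\infty$ and
\begin{equation}\label{a4}
(h_0,\Gamma_0)=(h_\infty,0)\ \text{ outside a compact set }K_0,\qquad h_\infty>0,\qquad M:=\|\Gamma_0\|_1>0 .
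\end{equation}

On the basis of similarity solutions for $G=0$, Jensen and Grotberg \cite{JG92,Je94} predicted that the width of a strip ($d=1$) grows like $t^{1/3}$ and the radius of a drop ($d=2$) like $t^{1/4}$. See \cite{SSSD15} for a comparison with experiments. When gravity is strong enough to keep the film flat, a formal reduction leads to a nonlinear diffusion equation for $\Gamma$ with the same exponents \cite{JH98}.

The analytical literature deals mostly with existence. Renardy \cite{Re96,Re97} obtained local results. Escher, Hillairet, Lauren\c cot, and Walker \cite{EHLW11} constructed global weak solutions on a bounded interval for $G,D>0$, using the energy that we also use below. They later found traveling fronts, including the case $D=0$ \cite{EHLW15}. Bruell and Granero-Belinch\'on \cite{BG20} proved exponential decay on the circle under an explicit size condition. Models with capillarity are treated in \cite{BN04,EHLW12,GW06}, and conditions for finite speed of propagation in a one-dimensional variant with concentration-dependent surface diffusivity are given in \cite{CKT17}. To our knowledge, the spreading law has not been proved for solutions of the coupled system with general data.

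Our aim is to prove it. The system degenerates where $h=0$ and where $\Gamma=0$, so we first say what we mean by a solution. Fix $\phi$ with $\phi(0)=0$ and $\phi''(r)=-\sigma'(r)/r$, and let
$$
\me(h,\Gamma):=\frac G2(h-h_\infty)^2+\phi(\Gamma),\qquad \md(X,Y):=\frac{G^2}{3}|X|^2+G\,X\cdot Y+|Y|^2 .
$$
The quadratic form $\md$ is positive definite. The vector fields $X$ and $Y$ below stand for $h^{3/2}\nabla h$ and $-h^{1/2}\nabla\sigma(\Gamma)$.

\begin{definition}\label{D1}
A pair of nonnegative functions $h,\Gamma\in L_\infty(Q_\infty)$ with $\|\Gamma\|_\infty<\Gamma_\infty$ is a \emph{suitable weak solution} if the following holds.

(i) There are $X,Y\in L_{2,loc}([0,\infty)\times\RR^d)^d$, vanishing on $\{h=0\}$, with
$$
\nabla h^{5/2}=\tfrac52X,\qquad \nabla\big(h^3\sigma(\Gamma)\big)=3h^{1/2}\sigma(\Gamma)X-h^{5/2}Y .
$$

(ii) The equations $\partial_th=\dv j_f$ and $\partial_t\Gamma=\dv j_s$ hold in the sense of distributions, with initial values $h_0$ and $\Gamma_0$, where
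$$
j_f:=h^{3/2}\Big(\frac G3X+\frac12Y\Big),\qquad j_s:=h^{1/2}\Gamma\Big(\frac G2X+Y\Big).
$$

(iii) There is $e\in L_\infty(Q_\infty)$ with $e\ge\me(h,\Gamma)$, and with equality on $\{h>0\}$, such that
\begin{equation}\label{lei}
\iint\md(X,Y)\varphi\le\int\me(h_0,\Gamma_0)\varphi(0)+\iint\Big(e\,\partial_t\varphi-\big[G(h-h_\infty)j_f+\phi'(\Gamma)j_s\big]\cdot\nabla\varphi\Big)
\end{equation}
for all nonnegative $\varphi\in C_c^1([0,\infty)\times\RR^d)$.
\end{definition}

Condition (iii) is the local form of the energy inequality of \cite{EHLW11}, with a possible defect on the dry set. The name is borrowed from \cite{CKN82}. Adding a linear function to $\phi$ does not change the definition. We always use the representative of $(h,\Gamma)$ that is weakly-$*$ continuous in time.

\begin{theorem}\label{T1}
Let $d\ge1$ and $G>0$, and assume \eqref{a3}--\eqref{a4}. If $\sigma$ is concave and unbounded from below, then a suitable weak solution exists. More generally, one exists whenever there is $\Gamma_*\in(0,\Gamma_\infty)$ such that $\sigma(\Gamma_0)-Gh_0^2/3\ge\sigma(\Gamma_*)$ a.e.\ and
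\begin{equation}\label{a5}
(r\sigma'(r))'\le0,\qquad \tfrac83\big(\sigma(r)-\sigma(\Gamma_*)\big)\sigma''(r)<\sigma'(r)^2,\qquad r\in[0,\Gamma_*].
\end{equation}
\end{theorem}

The first assertion covers all data for the linear law $\sigma=\sigma(0)-\beta\Gamma$ and for the Szyszkowski law $\sigma=\sigma(0)+\beta\Gamma_\infty\ln(1-\Gamma/\Gamma_\infty)$. It follows from the second, since a concave $\sigma$ satisfies \eqref{a5} for every $\Gamma_*$.

To state the main result, let $N:=d+2$, let $\omega_d$ be the volume of the unit ball, and put
\begin{equation}\label{a6}
R(t):=\Big(\frac{N^2\beta h_\infty M\,t}{4\omega_d}\Big)^{1/N},\qquad \mb(t,x):=\frac{2\,\big(R(t)^2-|x|^2\big)_+}{N\beta h_\infty t}.
\end{equation}
Thus $\mb$ is the Barenblatt solution with mass $M$ of $\partial_t\mb=\frac18\beta h_\infty\Delta\mb^2$.

\begin{theorem}\label{T2}
Let $d\ge1$ and $G>0$, and assume \eqref{a3}--\eqref{a4}. There is $\theta=\theta(d)>0$ such that every suitable weak solution has the following properties, with a constant $C$ independent of $t$.

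\emph{(i) Finite speed of propagation.} For $t>0$, the support of $\Gamma(t)$ lies within distance $C\sqrt t$ of $K_0$.

\emph{(ii) Spreading law.} For $t\ge1$, the Hausdorff distance between $\supp\Gamma(t)$ and the ball $\{|x|\le R(t)\}$ is at most $Ct^{-\theta}R(t)$.

\emph{(iii) Asymptotic profiles.} For $t\ge1$,
\begin{gather}
\|\Gamma(t)-\mb(t)\|_1+\|h(t)-h_\infty\|_2\le Ct^{-\theta},\label{a7}\\
\int_0^t\Big\|h-h_\infty+\frac{3\beta}{2Gh_\infty}\mb\Big\|_2^2\,ds\le Ct^{-\theta}\int_0^t\|\mb\|_2^2\,ds.\label{a8}
\end{gather}
\end{theorem}

No smallness, symmetry, or regularity of the data is required, and the film may have dry spots. A planar drop of any initial shape becomes circular, with radius
$$
\Big(\frac{4\beta h_\infty M\,t}{\pi}\Big)^{1/4}\big(1+O(t^{-\theta})\big).
$$
This radius does not depend on $G>0$. It is smaller by the factor $\sqrt2$ than the radius $(16\beta h_\infty Mt/\pi)^{1/4}$ of the similarity solution for $G=0$. Arbitrarily weak gravity thus selects the flat-film regime of \cite{JH98} in the long run.

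\begin{remark}
The constant $C$ depends on $G$, and we prove nothing for $G=0$. We do not address uniqueness. Theorem~\ref{T2} holds for every $\sigma$ satisfying \eqref{a3}, but for non-concave $\sigma$ we obtain existence only under the restriction in Theorem~\ref{T1}.
\end{remark}

The mechanism is visible in terms of $P:=Gh^2/6-\sigma(\Gamma)/2$, for which the system reads
$$
\partial_th=\dv(h^2\nabla P),\qquad \partial_t\Gamma=\dv\Big(h\Gamma\big(\tfrac32\nabla P-\tfrac14\nabla\sigma(\Gamma)\big)\Big).
$$
The quantity $P$ relaxes over distances $t^{1/2}$, which is much faster than the drop spreads. The difficulty lies in locating the edge. The drift $\nabla P$ is only known to be square integrable, so there are no barriers. Disturbances of $h$ also travel at infinite speed, so local energy methods that make the whole solution vanish, such as the one in \cite{LM17} for the thin film Muskat problem, do not apply directly. We instead compare $h$ with a sequence of smooth surfactant-free films, on domains whose boundaries retreat with the drift of these films. The distance to the comparison film and the local mass of surfactant then improve together, uniformly in the ratio of the two time scales.

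The paper is organized as follows. In Section~\ref{S2} we regularize the system and find an invariant region, and in Section~\ref{S3} we prove Theorem~\ref{T1}. Section~\ref{S4} shows convergence to $\mb$ in a time-averaged sense. Section~\ref{S5} contains the iteration just described, and Section~\ref{S6} completes the proof of Theorem~\ref{T2}. The known results that we use are stated in the Appendix.

We measure $h$ in units of $h_\infty$, $\sigma$ in units of $Gh_\infty^2/3$, $\Gamma$ in units of $Gh_\infty^2/(3\beta)$, and $t$ in units of $3/(Gh_\infty^3)$. From now on, therefore,
$$
G=3,\qquad h_\infty=\beta=1,\qquad \Pi:=\sigma(0)-\sigma .
$$

\section{A regularized problem}\label{S2}

In this section and the next we assume the second hypothesis of Theorem~\ref{T1}. With $u=(h,\Gamma)$, the system reads $\partial_tu=\dv(A(u)\nabla u)$, where
$$
A(u):=\begin{pmatrix}h^3&\frac12h^2\Pi'(\Gamma)\\[2pt] \frac32h^2\Gamma&h\Gamma\,\Pi'(\Gamma)\end{pmatrix}.
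$$
For $h,\Gamma\ge0$, the eigenvalues of $A(u)$ are real and nonnegative.

\subsection{A convex region}
Following the principle of Chueh, Conley, and Smoller \cite{CCS77}, we look for a convex region bounded by an integral curve of eigenvectors of $A$. A different route to boundedness for a related system is taken in \cite{LM22}.

For $(h,E)\in[0,\infty)^2\setminus\{0\}$, let $m(h,E)$ be the unique root in $[1/2,2/3]$ of
\begin{equation}\label{b1}
E\,(2m-1)=h^2m\,(2-3m).
\end{equation}
This root is simple. Hence $m$ is smooth, nondecreasing in $h$, and nonincreasing in $E$. Let $k$ solve
\begin{equation}\label{b2}
\Pi'(k)\,k'=-3h\,m\big(h,k\Pi'(k)\big),\qquad k(0)=\Gamma_* .
\end{equation}

\begin{lemma}\label{L21}
The function $k$ decreases to zero on a bounded interval $[0,h_*]$, on which $k\in C^2$ and $k''<0$. The vector $(1,k'(h))$ is an eigenvector of $A(h,k(h))$. The set $K:=\{(h,\Gamma):0\le h\le h_*,\ 0\le\Gamma\le k(h)\}$ contains a.e.\ value of $(h_0,\Gamma_0)$.
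\end{lemma}

\begin{proof}
Integrating \eqref{b2} gives
\begin{equation}\label{b3}
\tfrac34h^2\le\Pi(\Gamma_*)-\Pi(k(h))\le h^2 .
\end{equation}
So $k$ reaches zero at some $h_*$, and the last assertion follows from $\Pi(\Gamma_0)+h_0^2\le\Pi(\Gamma_*)$. Next,
$$
A(h,k)\,(1,k')^T=\tfrac12\big(h^3(2-3m),\,3h^2k(1-2m)\big)^T,
$$
which is a multiple of $(1,k')^T$ by \eqref{b1} and \eqref{b2}. Finally,
$$
k''=-\frac{3}{\Pi'(k)}\Big[h\frac{dm}{dh}+m\Big(1-3h^2m\,\frac{\sigma''(k)}{\sigma'(k)^2}\Big)\Big].
$$
The first condition in \eqref{a5} gives $dm/dh\ge0$ along the curve. By \eqref{b3} we have $3h^2m\le\frac83(\sigma(k)-\sigma(\Gamma_*))$, so the second condition gives $k''<0$.
\end{proof}

\subsection{The regularization}
Extend $k$ to a concave function in $C^2(\RR)$ with bounded $k'$ and $k''$, and put $y(u):=\Gamma-k(h)$. Fix a small $y_0>0$. The set $K':=\{u\in[0,\infty)^2:y(u)\le y_0\}$ is compact, $\Gamma_*+y_0<\Gamma_\infty$, and $k''\le-c<0$ on $K'$. Every $u\in K'\setminus K$ lies within distance $Cy(u)$ of the arc $\{(h,k(h)):0\le h\le h_*\}$.

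For small $\e>0$ and $u\in\RR^2$, let $u^+:=(h_+,\Gamma_+)$ and
$$
\chi_\e(u):=\big(1-\e^{-3}y(u^+)_+\big)_+,\qquad A_\e(u):=\e I+\chi_\e(u)A(u^+).
$$
Let $\hat r$ be the projection of $r\in\RR$ onto $[0,\Gamma_*+y_0]$, and define
$$
\phi_\e''(r):=\frac{\Pi'(\hat r)}{\hat r+\e^2},\quad \phi_\e(0):=0,\quad \phi_\e'(\Gamma_*):=\phi'(\Gamma_*),\qquad \me_\e(u):=\tfrac32(h-1)^2+\phi_\e(\Gamma).
$$
As $\e\to0$, we have $\phi_\e\to\phi$ and $r\phi_\e'(r)\to r\phi'(r)$ uniformly on $[0,\Gamma_*]$.

\begin{proposition}\label{P22}
For small $\e$, the problem $\partial_tu_\e=\dv(A_\e(u_\e)\nabla u_\e)$ in $(0,1/\e)\times B_{1/\e}$, with initial value $(h_0,\Gamma_0)$ and boundary value $(1,0)$, has a weak solution $u_\e=(h_\e,\Gamma_\e)$ with values in $K$. It satisfies
\begin{equation}\label{b4}
\begin{split}
\partial_t\me_\e(u_\e)&+(1-C\e)\md(X_\e,Y_\e)+c\,\e|\nabla u_\e|^2\\
&\le\e\Delta\me_\e(u_\e)+\dv\big(3(h_\e-1)j_{f,\e}+\phi_\e'(\Gamma_\e)j_{s,\e}\big),
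\end{split}
\end{equation}
with initial value $\me_\e(h_0,\Gamma_0)$. Here $X_\e,Y_\e,j_{f,\e},j_{s,\e}$ are formed from $u_\e$ as in Definition~\ref{D1}.
\end{proposition}

\begin{proof}
Let $\xi=(\xi_1,\xi_2)\in(\RR^d)^2$ and $u^+\in K'$. Put $X=h_+^{3/2}\xi_1$, $Y=h_+^{1/2}\Pi'(\Gamma_+)\xi_2$, and $\vartheta=\e^2/(\Gamma_++\e^2)$. Then
$$
\xi\cdot\me_\e''(u)A(u^+)\xi=\md(X,Y)-\vartheta\big(\tfrac32X\cdot Y+|Y|^2\big),\qquad \frac\e2\phi_\e''(\Gamma)|\xi_2|^2\ge\frac{\vartheta|Y|^2}{C\e}.
$$
By Young's inequality we obtain, for all $u\in\RR^2$,
\begin{equation}\label{b5}
\xi\cdot\me_\e''A_\e\xi\ge\frac\e2\,\xi\cdot\me_\e''\xi+(1-C\e)\chi_\e\md(X,Y).
\end{equation}
Lemma~\ref{A1} thus provides a solution $u_\e$. Its regularity allows us to test the equation with $F'(u_\e)$, for any $F\in C^2(\RR^2)$ with bounded Hessian and $F'(1,0)=0$.

The first row of $A(u^+)$ vanishes for $h\le0$, and the second for $\Gamma\le0$. Taking for $F$ a convex function of $h$, or of $\Gamma$, that vanishes exactly on $[0,\infty)$, we find $h_\e,\Gamma_\e\ge0$.

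Next take $F=f(y(u))$, where $f\in C^2(\RR)$ is convex, equals $y_+^3$ for $y\le1$, and is affine for $y\ge2$. With $n:=(-k'(h),1)$ and $e_1:=(1,0)$,
$$
F''=f''(y)\,n\otimes n+f'(y)|k''(h)|\,e_1\otimes e_1 .
$$
We claim that $\xi\cdot F''A_\e\xi\ge0$ on $[0,\infty)^2$. This is clear if $y\le0$ or $y\ge\e^3$. Otherwise put $\xi_n:=\xi_2-k'(h)\xi_1$. On the arc, $n$ is a left eigenvector of $A$, since it annihilates the right eigenvector $(1,k')$. As $u$ is within distance $Cy$ of the arc, there are $\lambda_1,\lambda_2\ge0$ with
$$
n\cdot A\xi=\lambda_1\xi_n+O\big(y|\xi_1|+y|\xi_n|\big),\qquad e_1\cdot A\xi=\lambda_2\xi_1+O\big(y|\xi_1|+|\xi_n|\big).
$$
Since $0<y<\e^3$, it follows for small $\e$ that
$$
\xi\cdot F''A_\e\xi\ge c\,y\big(\e|\xi_n|^2+\e y|\xi_1|^2-Cy|\xi_1||\xi_n|\big)\ge0 .
$$
Hence $\int F(u_\e)$ is nonincreasing. It vanishes initially, so $u_\e\in K$ and $\chi_\e(u_\e)=1$. Testing with $\varphi\me_\e'(u_\e)$ and using \eqref{b5} now gives \eqref{b4}.
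\end{proof}

\section{Existence of weak solutions}\label{S3}

\subsection{Compactness}
The functions $\me_\e(u_\e)$ and $\Gamma_\e\phi_\e'(\Gamma_\e)$ are uniformly bounded. Testing \eqref{b4} with the square of a cutoff function therefore bounds $X_\e$, $Y_\e$, and $\sqrt\e\,\nabla u_\e$ in $L_2$ on compact subsets of $[0,\infty)\times\RR^d$. Consequently, locally in time and space, $\partial_tu_\e$ is bounded in $L_2(H^{-1})$, while $h_\e^3$ and $h_\e^3\Gamma_\e$ are bounded in $L_2(H^1)$.

Along a subsequence, $u_\e\to(h,\Gamma)$ and $\me_\e(u_\e)\to e$ weakly-$*$, and $(X_\e,Y_\e)\to(X,Y)$ weakly in $L_{2,loc}$. Lemma~\ref{A2}, applied to $h_\e$ and $h_\e^3$, shows that $(h_\e-h)(h_\e^3-h^3)\to0$ in $L_{1,loc}$. Thus $h_\e\to h$ strongly. Applied to $\Gamma_\e$ and $h_\e^3\Gamma_\e$, it then shows that $h^3(\Gamma_\e-\Gamma)^2\to0$ in $L_{1,loc}$. After a further extraction,
\begin{equation}\label{c1}
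h_\e\to h\ \text{ a.e.},\qquad \Gamma_\e\to\Gamma\ \text{ a.e.\ on }\{h>0\}.
\end{equation}

\subsection{Passing to the limit}
Consider the coefficients of $X_\e$ and $Y_\e$ in $j_{f,\e}$, in $j_{s,\e}$, in the energy flux, and in $\nabla(h_\e^3\sigma(\Gamma_\e))$. Each is a bounded function times a positive power of $h_\e$, and so converges a.e.\ by \eqref{c1}. This gives the identities in (i) and (ii) of Definition~\ref{D1}. Weak lower semicontinuity in \eqref{b4} gives \eqref{lei}. We have $e\ge\me(h,\Gamma)$ by convexity, with equality on $\{h>0\}$ by \eqref{c1}.

Finally, $X=\frac25\nabla h^{5/2}$ vanishes a.e.\ on $\{h=0\}$. Replacing $Y$ by zero on this set leaves the fluxes unchanged and does not increase $\md(X,Y)$. This proves Theorem~\ref{T1}.

\section{Convergence to the Barenblatt profile}\label{S4}

From now on $(h,\Gamma)$ is an arbitrary suitable weak solution, and only \eqref{a3}--\eqref{a4} are assumed. Constants may depend on $d$, $\sigma$, the data, and the $L_\infty$-norms of $h$, $\Gamma$, and $e$. On $[0,\|\Gamma\|_\infty]$, the function $\Pi'$ lies between positive constants, $\Pi'(r)=1+O(r)$, and $\phi'(r)=\ln r+O(1)$.

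A $C^1$-function of $(h,\Gamma)$ that is constant for small $h$ is a $C^1$-function of $(h^{5/2},h^3\sigma(\Gamma))$. It may therefore be differentiated by the chain rule, with $\nabla h=h^{-3/2}X$ and $\nabla\Pi(\Gamma)=h^{-1/2}Y$. Fix a smooth $\chi:\RR\to[0,1]$ with $\chi=0$ on $(-\infty,1/4]$ and $\chi=1$ on $[1/2,\infty)$, and put
\begin{gather*}
v:=h-1,\qquad U:=|v|+\Gamma,\qquad Z:=(|X|^2+|Y|^2)^{1/2},\\
\tilde v:=\max\{v,-1/2\},\qquad\tilde\Gamma:=\chi(h)\Gamma,\qquad p:=v+\Gamma/2,\qquad\tilde p:=\tilde v+\tilde\Gamma/2 .
\end{gather*}
Since $U$ is bounded and $U\ge1/2$ on $\{h\le1/2\}$, we have
\begin{equation}\label{d1}
|\nabla\tilde v|+|\nabla\tilde\Gamma|\le CZ,\qquad|v-\tilde v|+|\Gamma-\tilde\Gamma|\le CU^2,\qquad U\le C(|\tilde v|+\tilde\Gamma).
\end{equation}
For $T\ge3$ we set $\lambda:=T^{1/N}$. We write $a\lesssim b$ if $a\le C(\ln T)^Cb$ with $C$ independent of $T$.

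\begin{proposition}\label{P41}
There is $\alpha=\alpha(d)\in(0,1/2)$ such that, for $T\ge3$,
$$
\iint_{Q_T}\big(|\Gamma-\mb|^2+|v+\mb/2|^2\big)\le C\lambda^{2-\alpha}.
$$
\end{proposition}

Note that $\iint_{Q_T}\mb^2=c\lambda^2$. The rest of this section proves the proposition.

\subsection{The energy estimate}

\begin{lemma}\label{L42}
For $t\le T$ we have $\|\Gamma(t)\|_1=M$ and $\|v(t)\|_2^2+\iint_{Q_T}Z^2\le C\ln T$.
\end{lemma}

\begin{proof}
Let $\varrho:=T^2+|x|^2$, $V:=C_1\ln\varrho$, and $W:=e+V\Gamma+C_1\varrho^{-d}$. We have $\phi(r)\ge-Cr(1+|\ln r|)$. Distinguishing the cases $\Gamma\ge\varrho^{-2d}$ and $\Gamma<\varrho^{-2d}$, we see that $W\ge v^2+\Gamma$ if $C_1$ is large. Moreover,
$$
\partial_tW+\md(X,Y)\le\dv\big(3vj_f+(\phi'(\Gamma)+V)j_s\big)-\nabla V\cdot j_s ,
$$
and the initial value of $W$ has integral at most $C\ln T$.

By \eqref{lei}, the integral of $Z^2$ over $(0,T)\times B_1(x_0)$ is bounded uniformly in $x_0$. We may thus test with $\zeta^2$, where $\zeta:=(1+\e^2|x|^2)^{-d}$ and $0<\e\le1/T$. We have
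$$
|\nabla\zeta|\le C\zeta\varrho^{-1/2},\qquad|\nabla V|\le C\varrho^{-1/2},\qquad(\ln\varrho)^2/\varrho\le C/T .
$$
Young's inequality and the boundedness of $\Gamma(\ln\Gamma)^2$ give
$$
\frac{d}{dt}\int\zeta^2W+\frac12\int\zeta^2\md(X,Y)\le\frac CT\int\zeta^2(v^2+\Gamma)\le\frac CT\int\zeta^2W .
$$
The estimate follows from Gronwall's lemma on letting $\e\to0$. It implies $j_s\in L_1(Q_T)$, so the mass of $\Gamma$ is conserved.
\end{proof}

\subsection{Decay estimates}
The next lemma uses Fourier splitting, in the spirit of \cite{Sc85}. It shows that $p$ is smaller than $\Gamma$.

\begin{lemma}\label{L43}
For $0<t\le T$,
\begin{gather}
\iint_{Q_t}U^2\lesssim t^{2/N},\qquad\int|x|\,\Gamma(t)\lesssim1+t^{1/N},\label{d2}\\
\iint_{Q_T}U^4\lesssim\lambda,\qquad\iint_{Q_T}(p^2+\tilde p^2)\lesssim\lambda^{3/2}.\label{d3}
\end{gather}
\end{lemma}

\begin{proof}
Considering $\{h>1/2\}$ and $\{h\le1/2\}$ separately, we find $j_f+j_s/2=\nabla\tilde p+O(UZ)$. Thus
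$$
\partial_tp-\Delta p=\Delta(\tilde p-p)+\dv O(UZ).
$$
By \eqref{d1}, the Fourier transform of $p$ satisfies
\begin{equation}\label{d4}
|\hat p(t,\xi)|\le Ce^{-t|\xi|^2}+C\int_0^te^{-(t-s)|\xi|^2}\big(|\xi|^2\|U\|_2^2+|\xi|\,\|U\|_2\|Z\|_2\big)\,ds .
\end{equation}
Lemma~\ref{L42} and the Cauchy--Schwarz inequality give $|\hat p|\lesssim1$, and hence $|\hat v|\lesssim1$. Splitting frequencies at $|\xi|=\mu$, we obtain for a.e.\ $t\le T$
$$
\|v\|_2^2\le2\int v\tilde v\lesssim\|v\|_2\big(\mu^{d/2}+\mu^{-1}\|Z\|_2\big).
$$
Optimizing in $\mu$ gives $\|v\|_2\lesssim\|Z\|_2^{d/N}$. Nash's inequality gives the same bound for $\tilde\Gamma$, so it holds for $U$. The first estimate in \eqref{d2} follows by H\"older's inequality in time. The second follows from it, since $|j_s|\le CUZ$.

By \eqref{d1} and the Gagliardo--Nirenberg inequality, $\int U^{2+4/d}\le C\|U\|_2^{4/d}\|Z\|_2^2$. Hence $\iint_{Q_T}U^{2+4/d}\lesssim1$. This bounds $\iint_{Q_T}U^4$ directly if $d\ge2$, and by interpolation with \eqref{d2} if $d=1$.

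Integrating \eqref{d4} in time and using \eqref{d2}, we get $\int_0^T|\hat p|\,dt\lesssim|\xi|^{-2}+\lambda^2$. As $|\hat p|\lesssim1$,
$$
\int_0^T|\hat p|^2\,dt\lesssim\min\{T,|\xi|^{-2}\}+\lambda^2 .
$$
The integral of the right-hand side over $\{|\xi|\le\lambda^{-1/2}\}$ is $\lesssim\lambda^{3/2}$ for every $d\ge1$. The remaining frequencies contribute at most
$$
C\iint_{Q_T}\big(\lambda|\nabla\tilde p|^2+|p-\tilde p|^2\big)\lesssim\lambda .
$$
This proves \eqref{d3}.
\end{proof}

\subsection{Comparison with the porous medium equation}

\begin{proof}[Proof of Proposition~\ref{P41}]
By \eqref{d3} it suffices to estimate $\Gamma-\mb$, and we may take $T$ large. We have
\begin{align*}
j_s&=\tilde\Gamma\big(\tfrac32\nabla\tilde v+\nabla\tilde\Gamma\big)+O(U^2Z)\\
&=\nabla\big(\tfrac18\tilde\Gamma^2+\tfrac32\tilde\Gamma\tilde p\big)-\tfrac32\tilde p\,\nabla\tilde\Gamma+O(U^2Z),
\end{align*}
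and $|\Gamma^2-\tilde\Gamma^2|\le CU^4$. By Lemmas~\ref{L42} and~\ref{L43}, the function $\gamma(t,x):=\lambda^d\Gamma(Tt,\lambda x)$ therefore solves
\begin{equation}\label{d5}
\partial_t\gamma=\Delta\big(\tfrac18\gamma^2+F_1\big)+\dv F_2,\qquad\|F_1\|_{L_1(Q_1)}+\|F_2\|_{L_1(Q_1)}\lesssim\lambda^{-1/4}.
\end{equation}
This rescaling leaves $\mb$ unchanged. Define
$$
\tau:=\lambda^{-1/(4(d^2+d+1))},\qquad\ell:=\tau^{d+1},\qquad\rho:=\tau^{1/(2N)}.
$$
A subscript $\ell$ or $\tau$ denotes spatial mollification at that scale. The same lemmas and \eqref{d1} give
\begin{equation}\label{d6}
\iint_{Q_t}\gamma^2\lesssim t^{2/N}\quad(t\le1),\qquad\|\gamma-\gamma_\ell\|_{L_2(Q_1)}\lesssim\ell+\lambda^{-1/2}\le2\ell .
\end{equation}
They also provide $t_0\in(\tau/2,\tau)$ with
\begin{equation}\label{d7}
\tau\|\gamma(t_0)\|_2^2\lesssim\tau^{2/N},\qquad\int|x|\,\gamma(t_0)\lesssim\tau^{1/N}.
\end{equation}

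Let $\gamma^1$ solve $\partial_t\gamma^1=\frac18\Delta(\gamma^1)^2$ for $t>t_0$, with $\gamma^1(t_0)=\gamma_\tau(t_0)$. Then $0\le\gamma^1\le C\tau^{-d}$. Put $w:=\gamma_\ell-\gamma^1$ and $q:=(\gamma^2)_\ell-(\gamma_\ell)^2$. By Jensen's inequality $q\ge0$, and $\|q\|_{L_1(Q_1)}\lesssim\ell$ by \eqref{d6}. Moreover,
$$
\|w(t_0)\|_{\dot H^{-1}}^2\le C\tau^2\|\gamma(t_0)\|_2^2\lesssim\tau,\qquad\|w\|_\infty+\|\nabla(-\Delta)^{-1}w\|_\infty\le C\ell^{-d}.
$$
Both $\partial_t\gamma_\ell$ and $\partial_t\gamma^1$ belong to $L_2(t_0,1;\dot H^{-1})$. We take the $\dot H^{-1}$ scalar product of their difference with $w$. Using \eqref{d5} and $-qw\le q\gamma^1$, we obtain
$$
\frac12\frac d{dt}\|w\|_{\dot H^{-1}}^2+\frac18\int(\gamma_\ell+\gamma^1)w^2\le C\tau^{-d}\|q\|_1+C\ell^{-d}\big(\|F_1\|_1+\|F_2\|_1\big).
$$
By the choice of $\tau$ and $\ell$, this yields $\int_{t_0}^1\|w\|_3^3\lesssim\tau$. Since $\|w\|_1\le2M$, we get $\int_{t_0}^1\|w\|_2^2\lesssim\tau^{1/2}$.

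By \eqref{d7}, the mass of $\gamma^1(t_0)$ outside $B_\rho$ is $\lesssim\rho$. Restrict $\gamma^1(t_0)$ to $B_\rho$, multiply it by the constant in $[1,2]$ that restores the mass $M$, and let $\gamma^2_*$ be the solution of the porous medium equation with this value at time $t_0$. Lemma~\ref{A3} and \eqref{d7} give
\begin{align*}
\int_{t_0}^1\|\gamma^1-\gamma^2_*\|_2^2&\lesssim\rho\int_{t_0}^1(t-t_0)^{-d/N}dt\lesssim\rho,\\
\int_{t_0}^1\|\gamma^2_*-\mb\|_2^2&\lesssim\tau^{2/N}+\rho^2 .
\end{align*}
On $(0,t_0)$ we use the first estimate in \eqref{d6}, which also holds for $\mb$. Altogether $\iint_{Q_1}|\gamma-\mb|^2\lesssim\rho$. Scaling back proves the proposition for any $\alpha<1/(8N(d^2+d+1))$.
\end{proof}

\section{Finite speed of propagation}\label{S5}

The following criterion turns smallness in the mean into exact vanishing. It is essential that $\e_0$ does not depend on the parameter $\kappa$, which is the ratio of the time scale of the film to that of the surfactant.

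\begin{proposition}\label{P51}
There is $\e_0>0$ with the following property. Let $r>0$, $\kappa\in(0,1]$, $0<T\le r^2/\kappa$, and $B_{4r}(x_0)\cap K_0=\emptyset$. If
\begin{equation}\label{e1}
\frac{(1+|\ln\kappa|)^2}{\kappa\,r^N}\int_0^T\!\!\int_{B_{4r}(x_0)}U^2\le\e_0,
\end{equation}
then $\Gamma=0$ in $(0,T)\times B_{r/2}(x_0)$.
\end{proposition}

Throughout this section, constants are independent of $r$, $\kappa$, $T$, and $x_0$.

\subsection{Rescaling}
We evaluate all functions at $(r^2t/\kappa,\,x_0+rx)$, for $x\in B_4$ and $0<t<t_*:=\kappa T/r^2\le1$. We multiply $X$ and $Y$ by $r/\kappa$ without changing their names, and put
$$
g:=v/\kappa,\qquad\gamma:=\Gamma/\kappa,\qquad\phi_\kappa(\gamma):=\phi(\kappa\gamma)/\kappa-\gamma\ln\kappa,\qquad e_\kappa:=e/\kappa-\gamma\ln\kappa .
$$
Now $X=h^{3/2}\nabla g$ and $Y=h^{1/2}\Pi'(\Gamma)\nabla\gamma$. With $j_f=h^{3/2}(X+\frac12Y)$ and $j_s=h^{1/2}\gamma(\frac32X+Y)$, we have
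\begin{gather}
\kappa\,\partial_tg=\dv j_f,\qquad\partial_t\gamma=\dv j_s,\label{e2}\\
\partial_te_\kappa+\md(X,Y)\le\dv\big(3gj_f+\phi_\kappa'(\gamma)j_s\big),\qquad e_\kappa\ge\tfrac32\kappa g^2+\phi_\kappa(\gamma).\label{e3}
\end{gather}
All initial values are zero. We have $\kappa\gamma\le C$ and $\phi_\kappa'(\gamma)=\ln\gamma+O(1)$. With $L:=1+|\ln\gamma|$, this gives
\begin{equation}\label{e4}
|\phi_\kappa(\gamma)|+\gamma|\phi_\kappa'(\gamma)|\le C\gamma L,\qquad\phi_\kappa(\gamma)_-\le C_s\min\{1,\gamma^s\}\quad(0<s<1).
\end{equation}
Let $S:=\{h\le1/2\}$ and $q:=\chi(h)h^2\Pi(\Gamma)/\kappa$. The chain rule gives
\begin{equation}\label{e5}
h^{3/2}Y=\nabla q+E,\qquad0\le q\le C\gamma,\qquad|E|\le C\big(\mathbf 1_S|Y|+\kappa\gamma|X|\big).
\end{equation}

Put $H:=\max\{2,\|h\|_\infty\}$ and $\Lambda:=3H^2/2$. Fix a positive function $a\in C^\infty(\RR)$ with compactly supported derivative and with $a(s)=s^3$ on $[1/2,H]$. Let $\Phi(s):=\kappa^{-1}\int_1^{1+\kappa s}a$, so that $c\le\Phi'\le C$. For $\rho>0$ and a nonnegative $b\in C([0,t_*])$, define the shrinking domain
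$$
\Omega(\rho,b):=\Big\{(t,x):0<t<t_*,\ |x|<\rho-\Lambda\int_0^tb\Big\}.
$$
The section of a domain $\Omega$ at time $t$ is denoted by $\Omega_t$.

We call a triple $(\rho,b,\bar g)$ \emph{admissible} if $\rho\in[3/4,3]$, if $\bar g$ is smooth and vanishes for small $t$, and if
\begin{gather}
\kappa b\le1/4,\qquad\Lambda\|b\|_{L_2(0,t_*)}\le1/4,\label{e6}\\
\kappa\,\partial_t\bar g=\Delta\Phi(\bar g)\quad\text{and}\quad|\bar g|+|\nabla\bar g|+|\nabla^2\bar g|\le b(t)\qquad\text{in }\Omega:=\Omega(\rho,b).\label{e7}
\end{gather}
The sections of $\Omega$ are then balls of radius at least $1/2$. In $\Omega$, the function $\bar h:=1+\kappa\bar g$ takes values in $[3/4,5/4]$ and describes a film without surfactant. For an admissible triple we write
$$
w:=g-\bar g,\qquad\bar X:=h^{3/2}\nabla\bar g,\qquad\Xi:=X-\bar X,\qquad Z_w:=(|\Xi|^2+|Y|^2)^{1/2},
$$
and we define its \emph{excess} by
$$
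\Ex(\rho,b,\bar g):=\esssup_t\int_{\Omega_t}(\gamma+\kappa w^2)+\iint_\Omega(w^2+Z_w^2).
$$
Since $\kappa w=h-\bar h$, we have in $\Omega$
\begin{equation}\label{e8}
\mathbf 1_{\{h<2/3\}}\le12\,\kappa|w|,\qquad b\,\mathbf 1_{\{h<2/3\}}\le3|w|.
\end{equation}

\subsection{Local mass and relative energy}
The second estimate below is a localized relative energy inequality, as in the method of \cite{Da79}.

\begin{lemma}\label{L52}
Let $(\rho,b,\bar g)$ be admissible, let $0<\delta\le1$ with $\rho-\delta\ge3/4$, and put $\Omega':=\Omega(\rho-\delta,b)$. Then
\begin{equation}\label{e9}
\esssup_t\int_{\Omega'_t}\gamma\le\frac C\delta\iint_\Omega\gamma Z_w
\end{equation}
and
\begin{equation}\label{e10}
\begin{split}
\esssup_t\int_{\Omega'_t}\kappa w^2+\iint_{\Omega'}Z_w^2
&\le C\esssup_t\int_{\Omega_t}\phi_\kappa(\gamma)_-\\
&\quad+\frac C{\delta^2}\iint_\Omega\big(w^2+\gamma^2L^2+b\gamma L\big).
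\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta:=\psi(|x|+\Lambda\int_0^tb)$, where $\psi$ is smooth and nonincreasing, equals $1$ on $(-\infty,\rho-\delta]$, vanishes near $[\rho,\infty)$, and satisfies $|\psi'|\le2/\delta$. Then $\partial_t\zeta=-\Lambda b|\nabla\zeta|$. Since
$$
j_s=\tfrac32h^2\gamma\nabla\bar g+O(\gamma Z_w),\qquad\tfrac32h^2|\nabla\bar g|\le\Lambda b,
$$
testing the second equation in \eqref{e2} with $\zeta$ gives \eqref{e9}.

Next let $\bar j:=\bar h^3\nabla\bar g$. Then $\kappa\partial_t\bar g=\dv\bar j$, and $|\bar j|+|\dv\bar j|\le Cb$ by \eqref{e6}--\eqref{e7}. The relative energy
$$
e_w:=e_\kappa-3\kappa g\bar g+\tfrac32\kappa\bar g^2\ \ge\ \tfrac32\kappa w^2+\phi_\kappa(\gamma)
$$
satisfies, by \eqref{e2}--\eqref{e3},
$$
\partial_te_w\le\dv\big(3wj_f+\phi_\kappa'(\gamma)j_s\big)-\md(X,Y)+3\nabla\bar g\cdot j_f-3w\dv\bar j .
$$
Inserting $X=\Xi+\bar X$, we find
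$$
-\md(X,Y)+3\nabla\bar g\cdot j_f=-\md(\Xi,Y)-3\,\Xi\cdot\bar X-\tfrac32\bar X\cdot Y .
$$

To integrate $w\dv\bar j$ by parts we use $\tilde w:=\tilde v/\kappa-\bar g$. By \eqref{e8} we have $|w-\tilde w|\le C\kappa w^2$, so
$$
-w\dv\bar j=-\dv(\tilde w\bar j)+\nabla\tilde w\cdot\bar j+O(w^2).
$$
Outside $S$,
$$
\nabla\tilde w\cdot\bar j-\Xi\cdot\bar X=h^{-3/2}(\bar h^3-h^3)\,\Xi\cdot\nabla\bar g=O(\kappa b|w||\Xi|).
$$
On $S$ we have $\nabla\tilde w=-\nabla\bar g$, and the same difference is $O(b^2+b|\Xi|)$. By \eqref{e6} and \eqref{e8}, it is $O(w^2+|w||\Xi|)$ in both cases. Similarly, \eqref{e5} gives
$$
\bar X\cdot Y=\dv(q\nabla\bar g)+O\big(b\gamma+|w||Y|+\gamma|\Xi|\big).
$$
Collecting terms and using Young's inequality, we arrive at
\begin{equation}\label{e11}
\partial_te_w+\tfrac12\md(\Xi,Y)\le\dv F+C(w^2+\gamma^2+b\gamma),
\end{equation}
where $F:=3(wj_f-\tilde w\bar j)+\phi_\kappa'(\gamma)j_s-\frac32q\nabla\bar g$. We have $j_f-\bar j=O(Z_w+|w|)$, so \eqref{e4} yields
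$$
|F|\le C\big((|w|+\gamma L)Z_w+w^2+b\gamma L\big).
$$
Now test \eqref{e11} with $\zeta^2$. The initial value of $e_w$ is zero. As $\partial_t\zeta\le0$ and $e_w\ge-C\gamma L$, we have $e_w\partial_t\zeta^2\le Cb\gamma L/\delta$. Young's inequality gives \eqref{e10}.
\end{proof}

\subsection{Improving the comparison film}

\begin{lemma}\label{L53}
Let $(\rho,b,\bar g)$ be admissible, with excess at most $\eta\in(0,1]$. Then
\begin{equation}\label{e12}
\iint_\Omega\gamma^{2+2/d}+\iint_\Omega\gamma^2\le C\eta^{1+2/N}.
\end{equation}
Moreover, there is a smooth function $g_1$ that vanishes for small $t$, solves $\kappa\partial_tg_1=\Delta\Phi(g_1)$ in $\Omega$, and satisfies
\begin{equation}\label{e13}
\iint_\Omega|g-g_1|^2\le C\eta^{1+2/N}.
\end{equation}
\end{lemma}

\begin{proof}
We control the surfactant and the set where the film is thin by a single function. Let $\chi_1:\RR\to[0,1]$ be smooth, with $\chi_1=0$ on $(-\infty,1/2]$ and $\chi_1=1$ on $[2/3,\infty)$, and put
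$$
z:=\chi_1(h)\gamma+\big(1-\chi_1(h)\big)/\kappa .
$$
From $\kappa\gamma\le C$ and \eqref{e8} we obtain, in $\Omega$,
$$
\gamma+\kappa^{-1}\mathbf 1_S\le Cz,\qquad\kappa z\le C,\qquad z\le\gamma+C\kappa w^2,\qquad|\nabla z|\le C(Z_w+|w|).
$$
Hence $\int_{\Omega_t}z\le C\eta$ for a.e.\ $t$, and $\iint_\Omega|\nabla z|^2\le C\eta$. On the balls $\Omega_t$ we have the Gagliardo--Nirenberg inequality
$$
\int z^{2+2/d}\le C\big(\|\nabla z\|_2^2+\|z\|_1^2\big)\|z\|_1^{2/d}.
$$
Together with interpolation, it gives
\begin{equation}\label{e14}
\iint_\Omega z^{2+2/d}\le C\eta^{1+2/d},\qquad\iint_\Omega z^2\le C\eta^{1+2/N}.
\end{equation}
This proves \eqref{e12}.

By \eqref{e2} and \eqref{e5},
$$
\kappa\,\partial_tg=\Delta\big(\Phi(g)+f\big)+\tfrac12\dv E,\qquad f:=\frac{h^4-1}{4\kappa}-\Phi(g)+\frac q2 .
$$
In $\Omega$ we have $|f|\le Cz$ and $|E|\le C(\kappa zZ_w+z)$. Define $s\in(1,2)$ by $1/s=1/2+1/N$. Since $\|\kappa z\|_{L_N(\Omega_t)}\le C\eta^{1/N}$, H\"older's inequality and \eqref{e14} yield
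\begin{equation}\label{e15}
\int_0^{t_*}\big(\|f\|_{L_2(\Omega_t)}^2+\|E\|_{L_s(\Omega_t)}^2\big)\,dt\le C\eta^{1+2/N}.
\end{equation}

Take $\zeta_0\in C_c^\infty(B_4)$ equal to $1$ on $B_3$. Then $g_0:=\zeta_0g$ solves
$$
\kappa\,\partial_tg_0=\Delta\Phi(g_0)+\Delta f_0+\dv E_0+J_0 ,
$$
where $f_0,E_0,J_0$ are square integrable and compactly supported in $x\in B_4$, and $(f_0,E_0,J_0)=(f,E/2,0)$ on $B_3$. We discard the part of these sources that lies in $\Omega$. More precisely, choose smooth $f_1,E_1,J_1$, compactly supported in $((0,t_*)\times B_4)\setminus\overline\Omega$, whose $L_2$-distance to $(f_0,E_0,J_0)$ outside $\Omega$ is at most $\eta$. Let $g_1$ be the smooth solution \cite[Ch.~V]{LSU68} of the uniformly parabolic equation
$$
\kappa\,\partial_tg_1=\Delta\Phi(g_1)+\Delta f_1+\dv E_1+J_1\quad\text{in }(0,t_*)\times B_4,
$$
with zero initial and boundary values.

The function $W:=g_0-g_1$ lies in $L_2(0,t_*;L_2(B_4))$, and $\partial_tW\in L_2(0,t_*;(H^2\cap H^1_0)')$. We may therefore test its equation with $(-\Delta)^{-1}W$, using Dirichlet conditions on $B_4$. Since $s'=2N/d$, Sobolev's inequality gives $\|\nabla(-\Delta)^{-1}W\|_{s'}\le C\|W\|_2$. As $\Phi'\ge c$, we obtain
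$$
\kappa\frac d{dt}\|W\|_{H^{-1}}^2+c\|W\|_2^2\le C\big(\|f_0-f_1\|_2^2+\|E_0-E_1\|_s^2+\|J_0-J_1\|_2^2\big).
$$
Since $W(0)=0$, estimate \eqref{e13} follows from \eqref{e15}.
\end{proof}

\begin{lemma}\label{L54}
There is $c_0>0$ with the following property. Let $(\rho,b,\bar g)$ be admissible with excess at most $\eta>0$. Let $0<\delta\le1$ satisfy $\rho-2\delta\ge3/4$ and $\eta\le c_0\delta^{d+6}$. Then there is a nonnegative $\omega\in C([0,t_*])$ with
\begin{equation}\label{e16}
\|\omega\|_{L_2}+\kappa\|\omega\|_\infty\le C\big(\delta^{-d-6}\eta\big)^{1/2}
\end{equation}
such that, if $b_1:=b+\omega$ satisfies \eqref{e6}, the triple $(\rho-2\delta,b_1,g_1)$ is admissible and
\begin{equation}\label{e17}
\Ex(\rho-2\delta,b_1,g_1)\le C\delta^{-3}\eta^{1+1/(2N)}.
\end{equation}
Here $g_1$ is the function given by Lemma~\ref{L53}.
\end{lemma}

\begin{proof}
Extend $\bar g$ and $g_1$ by zero to $t\le0$. By \eqref{e13}, $\iint_\Omega|g_1-\bar g|^2\le C\eta$. Let $(t,x)\in\Omega(\rho-\delta,b)$. Because the sections of $\Omega$ shrink in time, the backward cylinder $(t-\kappa\delta^2,t)\times B_\delta(x)$ lies in $\Omega\cup\{t\le0\}$.

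Map this cylinder onto the unit cylinder. Both $1+\kappa\bar g$ and $1+\kappa g_1$ then solve $\partial_tu=\dv(a(u)\nabla u)$. The first is bounded by $5/4$, and the mean square of their difference is at most $C\kappa\delta^{-N}\eta\le1$. Lemma~\ref{A4} shows that
$$
\sum_{i=0}^2|\nabla^i(g_1-\bar g)(t,x)|\le\omega(t):=C\delta^{-2-d/2}\Big(\frac1{\kappa\delta^2}\int_{(t-\kappa\delta^2)_+}^t\int_{\Omega_s}|g_1-\bar g|^2\,dx\,ds\Big)^{1/2}.
$$
By Fubini's theorem, $\|\omega\|_{L_2}^2\le C\delta^{-d-4}\eta$. Also $\kappa\omega^2\le C\delta^{-d-6}\eta$. This gives \eqref{e16}. If $b_1$ satisfies \eqref{e6}, then $(\rho-\delta,b_1,g_1)$ is admissible, and its domain $\Omega^1$ is contained in $\Omega(\rho-\delta,b)$.

We apply \eqref{e9} to the old triple. With \eqref{e12}, it gives
$$
\mu:=\esssup_t\int_{\Omega^1_t}\gamma\le C\delta^{-1}\eta^{1+1/N}.
$$
We then apply \eqref{e10} to the triple $(\rho-\delta,b_1,g_1)$. Let $s:=1-1/(2N+2)$, so that $s(1+1/N)=1+1/(2N)$. By \eqref{e4} we have $\phi_\kappa(\gamma)_-\le C\gamma^s$, and
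$$
\gamma^2L^2+b_1\gamma L\le\gamma^2L^2+\gamma L^2+b_1^2\gamma\le C\big(\gamma^s+\gamma^{2+2/d}\big)+b_1^2\gamma .
$$
Using \eqref{e6}, \eqref{e12}, \eqref{e13}, and H\"older's inequality, we conclude that
$$
\Ex(\rho-2\delta,b_1,g_1)\le C\delta^{-2}\big(\mu^s+\mu+\eta^{1+2/N}\big),
$$
which implies \eqref{e17}.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Proposition~\ref{P51}]
We may assume $\e_0\le1$. In the new variables, \eqref{e1} implies
$$
(1+|\ln\kappa|)^2\int_0^{t_*}\!\!\int_{B_4}(g^2+\gamma^2)\le\e_0 .
$$
Since $\gamma\le C/\kappa$, we have $\gamma^2L^2\le C(1+|\ln\kappa|)^2\gamma^2+C\gamma$. The integral of $g^2+\gamma^2L^2$ over $(0,t_*)\times B_4$ is thus at most $C\e_0^{1/2}$.

We use Lemma~\ref{L52} three times, with $b=0$ and $\bar g=0$. Estimate \eqref{e10} with $(\rho,\delta)=(3,1)$, together with $\phi_\kappa(\gamma)_-\le C$, bounds $X$ and $Y$ in $L_2((0,t_*)\times B_2)$. Next, \eqref{e9} with $(\rho,\delta)=(2,\frac12)$ gives $\int_{B_{3/2}}\gamma\le C\e_0^{1/2}$ for a.e.\ $t$. Finally, \eqref{e10} with $(\rho,\delta)=(\frac32,\frac12)$, together with $\phi_\kappa(\gamma)_-\le C\gamma^{1/2}$, gives
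$$
\Ex(1,0,0)\le\eta_0:=C\e_0^{1/4}.
$$

Now let
$$
\delta_i:=2^{-i-4},\qquad\rho_0:=1,\qquad\rho_{i+1}:=\rho_i-2\delta_i>3/4,\qquad\eta_i:=2^{-6Ni}\eta_0 .
$$
Since $6N>d+6$, the sum $\sum_i(\delta_i^{-d-6}\eta_i)^{1/2}$ is at most $C\eta_0^{1/2}$. Moreover, $\delta_i^{-3}\eta_i^{1/(2N)}=2^{12}\eta_0^{1/(2N)}$ for all $i$. If $\e_0$ is small enough, Lemma~\ref{L54} can therefore be applied indefinitely: the accumulated functions $\omega$ satisfy \eqref{e6} by \eqref{e16}, and the right-hand side of \eqref{e17} at step $i$ is at most $\eta_{i+1}$.

We obtain admissible triples $(\rho_i,b_i,\bar g_i)$ with excess at most $\eta_i\to0$. All their domains contain $(0,t_*)\times B_{1/2}$, so $\gamma=0$ there.
\end{proof}

\section{The spreading law}\label{S6}

We now prove Theorem~\ref{T2}, in the variables of Section~\ref{S4}. Estimate \eqref{a8} is contained in Proposition~\ref{P41}.

\subsection{The outer bound on the support}
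Since $U$ is bounded, \eqref{e1} holds with $\kappa=1$ and $r=C\sqrt T$ if $C$ is large. This proves (i). In the remaining assertions we may therefore assume that $T$ is large, and in particular that $K_0\subset B_{R(T)}$.

Let $\nu:=\alpha/(N+3)$, $r:=\lambda^{1-\nu}$, and $\kappa:=r^2/T\le1$. If $|x_0|\ge R(T)+4r$, then $\mb=0$ on $(0,T)\times B_{4r}(x_0)$. By Proposition~\ref{P41}, the left-hand side of \eqref{e1} is
$$
\lesssim T\,r^{-N-2}\lambda^{2-\alpha}=\lambda^{-\nu}.
$$
Proposition~\ref{P51} thus gives, for large $T$,
\begin{equation}\label{f1}
\supp\Gamma(t)\subset\{|x|\le R(T)+4\lambda^{1-\nu}\},\qquad0\le t\le T .
\end{equation}

\subsection{Convergence at every time}
We have $\frac32v^2\le e-\phi(\Gamma)\le Cv^2$. By (i) and Lemma~\ref{L42}, both $e$ and the flux in \eqref{lei} are integrable on $Q_T$. Hence $t\mapsto\int e(t)$ is nonincreasing outside a null set of times.

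Let $T$ be large and outside this null set. Put $\delta:=\lambda^{-\alpha/2}$ and $\mu:=\delta^{1/4}$. By Proposition~\ref{P41} there is $s\in((1-\delta)T,T)$, also outside the null set, with
\begin{equation}\label{f2}
\|\Gamma(s)-\mb(s)\|_2^2+\|v(s)+\mb(s)/2\|_2^2\le C\delta\lambda^{-d}.
\end{equation}
Let $O:=B_{2R(T)}$, which contains the supports in \eqref{f1}, and let $\Theta:=\mb(s)+\mu\lambda^{-d}$. Define
$$
\mathcal H(t):=\int_{\RR^d}\big(e-\phi(\Gamma)\big)(t)+\int_O\big(\phi(\Gamma)-\phi(\Theta)-\phi'(\Theta)(\Gamma-\Theta)\big)(t).
$$
Since $c\le r\phi''(r)\le C$, the second integrand lies between $c(\sqrt\Gamma-\sqrt\Theta)^2$ and $C(\Gamma-\Theta)^2/\Theta$. Hence \eqref{f2} gives
$$
\mathcal H(s)\le C(\lambda^{-d}+\delta/\mu+\mu)\le C\mu .
$$
Up to a constant, $\mathcal H=\int e-\int\phi'(\Theta)\Gamma$. We have $|\nabla\phi'(\Theta)|\le C/(\mu\lambda)$, and $\int_s^T\|\Gamma\|_2^2\le C\delta\lambda^2$ by Proposition~\ref{P41}. Lemma~\ref{L42} then yields
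$$
\mathcal H(T)-\mathcal H(s)\le\frac C{\mu\lambda}\int_s^T\|j_s\|_1\,dt\lesssim\frac{\delta^{1/2}}\mu=\mu .
$$
Therefore $\|v(T)\|_2+\|\Gamma(T)-\Theta\|_{L_1(O)}\lesssim\mu^{1/2}$. Since $\|\Theta-\mb(T)\|_{L_1(O)}\le C(\mu+\delta)$, we conclude that
\begin{equation}\label{f3}
\|v(T)\|_2+\|\Gamma(T)-\mb(T)\|_1\le C\lambda^{-\alpha/20}.
\end{equation}
By weak lower semicontinuity, this holds for all large $T$. This proves \eqref{a7}.

\subsection{The inner bound on the support}
Suppose that $|x_0|\le R(T)$ and that $\Gamma(T)$ vanishes on the ball of radius $\e R(T)$ about $x_0$, where $0<\e\le1$. By \eqref{a6}, the integral of $\mb(T)$ over this ball is at least $c\,\e^{d+1}$. So \eqref{f3} gives $\e\le C\lambda^{-\alpha/(20(d+1))}$. Together with \eqref{f1}, this proves (ii) and completes the proof of Theorem~\ref{T2}.

\appendix
\section{Auxiliary results}

The first lemma is the theorem of Alt and Luckhaus \cite[Thm.~1.7]{AL83}, applied to the unknown $F'(u)$.

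\begin{lemma}\label{A1}
Let $F\in C^2(\RR^2)$ satisfy $cI\le F''\le CI$. Let $\mathsf A:\RR^2\to\RR^{2\times2}$ be bounded and continuous, with $\xi\cdot F''\mathsf A\xi\ge c|\xi|^2$. Let $O$ be a ball, $T>0$, $u_0\in L_2(O)^2$, and $u_\infty\in\RR^2$. Then $\partial_tu=\dv(\mathsf A(u)\nabla u)$ has a solution with $u(0)=u_0$, $u-u_\infty\in L_2(0,T;H_0^1(O))^2$, and $\partial_tu\in L_2(0,T;H^{-1}(O))^2$.
\end{lemma}

The next is a special case of \cite[Lemma~5.1]{Li98}.

\begin{lemma}\label{A2}
Let $O$ be a ball, and let $f_n\to f$ and $g_n\to g$ weakly in $L_2((0,T)\times O)$. If $\partial_tf_n$ is bounded in $L_2(0,T;H^{-1}(O))$ and $g_n$ is bounded in $L_2(0,T;H^1(O))$, then $f_ng_n\to fg$ in the sense of distributions.
\end{lemma}

We also use the following properties of the porous medium equation.

\begin{lemma}\label{A3}
Let $u$ and $\tilde u$ be the nonnegative solutions of $\partial_tu=\frac18\Delta u^2$ for $t>t_0>0$ with given bounded initial values of mass $M$. Then $\nabla u^2\in L_2((t_0,\infty)\times\RR^d)$ and
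\begin{gather*}
\|u(t)-\tilde u(t)\|_1\le\|u(t_0)-\tilde u(t_0)\|_1,\\
\|u(t)\|_\infty\le\min\big\{\|u(t_0)\|_\infty,\ C(t-t_0)^{-d/N}\big\}.
\end{gather*}
If $u(t_0)$ has compact support, then
$$
\|u(t)-\mb(t)\|_2^2\le\frac Ct\Big(t_0\|u(t_0)\|_2^2+\int|x|^2u(t_0)\Big).
$$
The constants depend only on $d$ and $M$.
\end{lemma}

The first assertions are in \cite[Ch.~9]{Va07}. For the last one, put
$$
\mathcal F_u(t):=t^{d/N}\int\Big(\frac{u^2}8+\frac{|x|^2u}{2Nt}\Big)dx .
$$
The entropy decay estimate of \cite{CT00,Ot01} states that $t^{2/N}(\mathcal F_u-\mathcal F_\mb)$ is nonincreasing. Expanding the square shows that $\mathcal F_u-\mathcal F_\mb\ge\frac18t^{d/N}\|u-\mb\|_2^2$, and the claim follows.

\begin{lemma}\label{A4}
Let $a\in C^\infty(\RR)$ be positive, with compactly supported derivative. Let $u_1$ and $u_2$ be smooth solutions of $\partial_tu=\dv(a(u)\nabla u)$ in $P:=(-1,0]\times B_1$, with $\|u_j\|_{L_2(P)}\le C_0$. Then
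$$
\sum_{i=0}^2|\nabla^i(u_1-u_2)(0,0)|\le C(a,d,C_0)\,\|u_1-u_2\|_{L_2(P)}.
$$
\end{lemma}

Indeed, the De~Giorgi--Nash--Moser and Schauder estimates \cite{LSU68} bound $u_1$, $u_2$, and their derivatives on a smaller cylinder. There $w:=u_1-u_2$ solves the linear equation $\partial_tw=\Delta(\tilde aw)$, where $\tilde a:=\int_0^1a(u_2+sw)\,ds$ is bounded from below and has bounded derivatives. Interior estimates for this equation give the claim.

\end{document}
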